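\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Eu}{\bigwedge\nolimits^{\bullet}}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Slope}{Slope}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}

\title[Stable bases by reflecting the slope]{On the Hecke algebra action on the K-theory stable bases: a proof by reflecting the slope}
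\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su, Zhao and Zhong showed that Demazure--Lusztig operators generate the K-theoretic stable bases of the Springer resolution from the class of a cotangent fiber. In this paper we give a short proof of their theorem, for every reductive group and for the whole fundamental alcove. We check that each operator preserves the three axioms of a stable envelope, provided that the slope is reflected at the same time. The only estimate needed is the cancellation of a segment from an inclusion of Newton polytopes. As an application, we derive their restriction formula without using the duality of opposite stable bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable envelopes were introduced by Maulik and Okounkov \cite{MO}. Their K-theoretic version \cite{O,OS} depends on a chamber, a polarization, and a rational line bundle called the slope. It is characterized by conditions on support, normalization and degree. For the Springer resolution $T^*G/B$, the cohomological stable bases were computed by Su \cite{Su}, and the K-theoretic ones by Su, Zhao and Zhong \cite{SZZ}.

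Our aim is to give a simpler proof of the two main theorems of \cite{SZZ}. They concern the bases $\{\stab_\pm(w)\mid w\in W\}$ attached to the dominant and the antidominant chamber; the polarizations and slopes are specified in \S\ref{sec:def}. A simple root $\al$ determines a class on the Steinberg variety $Z$, which is a generator of the affine Hecke algebra \cite{KL,CG}. Convolution with it from the left and from the right gives two operators $T_\al$ and $T'_\al$. We write $T_w$ and $T'_w$ for their products along a reduced word of $w$.

\begin{theorem}[{\cite[Theorem 1.1]{SZZ}}; Theorem \ref{thm:main} below]\label{thm:intro1}
For every $w\in W$,
\begin{align*}
\stab_+(w)&=q^{-\ell(w)/2}\,T'_{w^{-1}}(\stab_+(e)),\\
\stab_-(w)&=q^{\ell(w_0w)/2}\,(T_{w_0w})^{-1}(\stab_-(w_0)).
\end{align*}
\end{theorem}

We know of two earlier routes to such formulas. In \cite{SZZ}, the duality of opposite stable bases \cite{OS} turns the matrix entries of $T_\al$ into localization sums. These sums are Laurent polynomials by properness. They are evaluated case by case, through their limits in two directions, after the slope has been moved close to $0$. The second route goes through the motivic Chern classes of Schubert cells. These satisfy a Demazure--Lusztig recursion \cite{AMSS}, and one shows separately that they satisfy the stable envelope axioms \cite{FRW,K}. Koncki and Weber extended this route to all slopes by means of twisted motivic Chern classes \cite{KW1} and Bott--Samelson resolutions \cite{KW2}.

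Here we verify the axioms directly for the right hand sides, one operator at a time. The induction works because the slope is allowed to leave the fundamental alcove. Up to a scalar, the operator attached to $\al$ takes a solution of the axioms for $(w,s_\al\la)$ to a solution for $(ws_\al,\la)$, as long as $ws_\al$ has the larger cell and $0\le(\la,\al^\vee)\le1$ (Proposition \ref{prop:step}). The induction starts from a cotangent fiber, which satisfies the axioms for every slope. No pairing, duality, limit, resolution of singularities or auxiliary characteristic class is used. The existence of the stable bases, and their constancy on the alcove, come out of the proof as well.

Recursions that reflect the slope are not new. For general slopes, the identity of stable bases expressed by Proposition \ref{prop:step} belongs to the wall-crossing results of \cite{SZZ2}, which rely on Theorem \ref{thm:intro1}. For the dominant chamber it is a case of the right recursion of \cite{KW2}, the work closest to ours. An elliptic counterpart is in \cite{RW}. In type A, Rim\'anyi, Tarasov and Varchenko \cite{RTV} checked the degree axiom by estimating Newton polytopes of explicit weight functions. What we add is a proof of the recursion from the axioms alone, which lets it serve as the starting point.

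Theorem \ref{thm:intro1} leads quickly to the restrictions to the fixed points.

\begin{theorem}[{\cite[Theorem 1.2]{SZZ}}; Theorem \ref{thm:res} below]\label{thm:intro2}
Let $a^+_{w,v}$ and $K^\tau_{w,v}$ be the coefficients recalled in \S\ref{sec:coeff}. Then
\begin{align*}
\stab_+(w)|_v&=q^{-\ell(w)/2}\,v(a^+_{w^{-1},v^{-1}})\prod_{\be>0}(1-e^\be),\\
\stab_-(w)|_v&=q^{\ell(w)/2}K^\tau_{w,v}\prod_{\be>0,\,v^{-1}\be>0}(1-qe^{-\be})\prod_{\be>0,\,v^{-1}\be<0}(1-e^\be).
\end{align*}
\end{theorem}

For the second formula we collect all restrictions to one fixed point in a single element of the Hecke algebra. The recursion of \cite[Proposition 4.6]{SZZ} then becomes multiplication by one linear factor. Inductions of this kind go back to Billey's formula \cite{B}; see also \cite{Su}, and \cite{SXZ} for Segre motivic Chern classes. The resulting products form the Yang--Baxter basis of \cite{LLT,NN}.

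The paper is organized as follows. Section \ref{sec:stable} contains the definition of the stable bases, and Section \ref{sec:newton} the facts on Newton polytopes that we need. Theorem \ref{thm:intro1} is proved in Section \ref{sec:hecke}, and Theorem \ref{thm:intro2} in Section \ref{sec:res}. No result of \cite{SZZ} is assumed.

\section*{Notations}

We keep the conventions of \cite{SZZ}. Let $G$ be a connected complex reductive group, $B=B^+$ and $B^-$ opposite Borel subgroups, and $A=B^+\cap B^-$. Let $\La$ be the character lattice of $A$, and $\Sigma^+$ the set of roots of $B$. The Weyl group $W$ has identity $e$, longest element $w_0$, length function $\ell$ and Bruhat order $\le$.

Put $X=T^*G/B$, with projection $p:X\to G/B$ and moment map $\mu:X\to(\Lie G)^*$. The torus $T=A\times\bbC^*$ acts on $X$, the second factor scaling the fibers by the character $q^{-1}$. Put $R=\mathbb{Z}[q^{\pm1/2}]$ and $S=R[\La]=K_T(\mathrm{pt})$, and let $Q$ be the fraction field of $S$. The fixed points of $X$ are indexed by $W$. The tangent weights at $v\in W$ are
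\[
e^{-v\be}\ \text{ along the base},\qquad q^{-1}e^{v\be}\ \text{ along the fiber}\qquad(\be\in\Sigma^+).
\]
The line bundle $\calO(\la)$ has weight $e^{v\la}$ at $v$. For a representation $V$ of $T$, put $\Eu V=\prod(1-\chi^{-1})$, the product being over the weights $\chi$ of $V$.

We use the following general facts from \cite[Chapter 5]{CG}. A class $\calF\in K_T(X)$ is determined by its restrictions $\calF|_v\in S$. It vanishes off a closed invariant subset $Y$ if and only if it is pushed forward from $Y$; we then say that it is supported on $Y$. Finally, if $f:Y\to X$ is proper and equivariant, $Y$ is smooth and $Y^T$ is finite, then
\begin{equation}\label{eq:lefschetz}
(f_*\calG)|_v=\sum_{y\in Y^T,\ f(y)=v}\calG|_y\,\frac{\Eu T_vX}{\Eu T_yY}.
\end{equation}

\section{Stable bases and their axioms}\label{sec:stable}

In this section we state the axioms, in a form that treats the two chambers together and allows any slope.

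\subsection{Leaves and polarizations}
Fix a sign $\ep=\pm$, also regarded as the number $\pm1$. It determines the following data.
\[
\begin{array}{l|c|c}
 & \ep=+ & \ep=-\\ \hline
\text{chamber} & \text{dominant} & \text{antidominant}\\
\text{polarization} & T(G/B) & T^*G/B\\
\text{order }\preceq\text{ on }W & \le & \ge\\
\text{least element }o & e & w_0\\
\text{parameter }t=q^\ep & q & q^{-1}
\end{array}
\]
The attracting set $\Leaf(w)$ of $w$ for this chamber is the conormal bundle of the cell $B^\ep wB/B$. A covector is conormal to a $B^\ep$-orbit exactly when its image under $\mu$ annihilates $\Lie B^\ep$. Hence the full attracting set $\Slope(w):=\bigcup_{v\preceq w}\Leaf(v)$ is the closed set
\begin{equation}\label{eq:slope}
\Slope(w)=\mu^{-1}\big((\Lie B^\ep)^\perp\big)\cap p^{-1}\big(\overline{B^\ep wB/B}\big).
\end{equation}

Let $N_{w,-}\subset T_wX$ be the repelling subspace. Let $N_w^{1/2}$ be the fiber of the polarization at $w$, and $N^{1/2}_{w,+}$ its attracting subspace. We have $\calO_{\Leaf(w)}|_w=\Eu N_{w,-}$, and we define a unit multiple of this element by
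\begin{equation}\label{eq:d}
d_w=(-1)^{\rank N^{1/2}_{w,+}}\left(\frac{\det N_{w,-}}{\det N_w^{1/2}}\right)^{1/2}\Eu N_{w,-}\ \in S.
\end{equation}

\subsection{The axioms}\label{sec:def}
For $f=\sum_{\nu\in\La}f_\nu e^\nu$ with $f_\nu\in R$, the Newton polytope $\deg_Af\subset\La\otimes\mathbb{R}$ is the convex hull of $\{\nu\mid f_\nu\neq0\}$. In particular, $\deg_A0=\emptyset$.

\begin{definition}\label{def:env}
Let $w\in W$, and let $\la\in\La\otimes\mathbb{Q}$ be arbitrary. A class $\Gamma\in K_T(X)$ is a \emph{$\la$-envelope of $w$} if
\begin{enumerate}
\item (\textit{support}) $\Gamma$ is supported on $\Slope(w)$;
\item (\textit{normalization}) $\Gamma|_w=d_w$;
\item (\textit{degree}) $\deg_A(\Gamma|_v)\subseteq\deg_Ad_v+\ep(w\la-v\la)$ for all $v\in W$.
\end{enumerate}
\end{definition}

Unless $v\prec w$, condition (3) follows from (1) and (2). So these are exactly the axioms of \cite[\S9.1]{O} and \cite[Theorem 2.2]{SZZ} for the slope $\calO(-\ep\la)$.

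Call $\la$ \emph{general} if $\la-u\la\notin\La$ for all $u\neq e$ in $W$. Take a general $\la$ in the fundamental alcove
\[
\nabla=\{\la\mid 0<(\la,\be^\vee)<1\text{ for all }\be\in\Sigma^+\}.
\]
By definition, $\stab_\ep(w)$ is the unique $\la$-envelope of $w$. Uniqueness is recalled in Lemma \ref{lem:unique}. Existence, and independence of $\la$, are part of Theorem \ref{thm:main}.

\begin{example}
Let $G=\mathrm{SL}_2$, with positive root $\al$, and let $\ep=-$. Then $d_{s_\al}=q^{1/2}(1-e^\al)$. With $c=(\la,\al^\vee)$, the degree axiom for $w=e$ and $v=s_\al$ reads $\deg_A(\Gamma|_{s_\al})\subseteq[0,\al]-c\al$. The value $\stab_-(e)|_{s_\al}=1-q$ given by Theorem \ref{thm:intro2} satisfies it precisely when $0\le c\le1$. The same condition on $c$ will govern the general case.
\end{example}

\section{Newton polytopes}\label{sec:newton}

In this section we record a cancellation rule, compute $d_w$, and recall why envelopes are unique. Sums of polytopes are Minkowski sums. Note that the elements of $S$ whose Newton polytope lies in a given convex set form an $R$-module.

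\begin{lemma}\label{lem:cancel}
Let $f,g\in S$. Then $\deg_A(fg)=\deg_Af+\deg_Ag$. If $g\neq0$ and $\deg_A(fg)\subseteq\Delta+\deg_Ag$ for a convex polytope $\Delta$, then $\deg_Af\subseteq\Delta$.
\end{lemma}

\begin{proof}
We may assume $f,g\neq0$. For a linear functional $\xi$, let $m_\xi(f)$ be its maximum on $\deg_Af$. Since $S$ is a domain, the $\xi$-leading parts of $f$ and $g$ have nonzero product, so $m_\xi(fg)=m_\xi(f)+m_\xi(g)$. Both claims follow, because inclusion of convex polytopes is tested by the maxima of linear functionals.
\end{proof}

\begin{lemma}\label{lem:d}
Put $\kappa_+=1$ and $\kappa_-=q^{\ell(w_0)/2}$. For $v\in W$,
\begin{equation}\label{eq:dexplicit}
d_v=\kappa_\ep\prod_{\ga\in\ep v\Sigma^+,\ \ga>0}(1-e^\ga)\prod_{\ga\in\ep v\Sigma^+,\ \ga<0}t^{-1/2}(t-e^\ga).
\end{equation}
Consequently, if $\al$ is a simple root and $\ga=\ep v\al$, then
\begin{enumerate}
\item $\deg_Ad_{vs_\al}=\deg_Ad_v-\ga$;
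\item $d_{vs_\al}=t^{-1/2}\,\dfrac{t-e^{-\ga}}{1-e^\ga}\,d_v$, provided that $\ga>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights of $T_vX$ come in pairs $\chi,\ q^{-1}\chi^{-1}$, with $\chi$ a weight of $N_v^{1/2}$. Such a pair contributes to \eqref{eq:d} the factor $1-\chi^{-1}$ if $\chi$ is repelling, and the factor
\[
-q^{-1/2}\chi^{-1}(1-q\chi)=q^{-1/2}(q-\chi^{-1})
\]
if $\chi$ is attracting. For $\ep=+$ we have $\chi^{-1}=e^\ga$ with $\ga\in v\Sigma^+$, and $\chi$ is repelling when $\ga>0$. For $\ep=-$ we have $\chi^{-1}=qe^\ga$ with $\ga\in-v\Sigma^+$, and $\chi$ is repelling when $\ga<0$. This gives \eqref{eq:dexplicit}.

The set $\ep vs_\al\Sigma^+$ is obtained from $\ep v\Sigma^+$ by replacing $\ga=\ep v\al$ with $-\ga$, which proves (2). It also proves (1), since one summand $[0,\ga]$ of $\deg_Ad_v$ is replaced with $[0,-\ga]=[0,\ga]-\ga$.
\end{proof}

The next lemma is presupposed by the definition of the stable bases. We include the standard argument, from \cite[Proposition 9.2.2]{O}, for completeness.

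\begin{lemma}\label{lem:unique}
If $\la$ is general, then $w$ has at most one $\la$-envelope.
\end{lemma}

\begin{proof}
Let $\calF$ be the difference of two of them. Suppose that $\calF$ is supported on $Y=\bigcup_{u\in I}\Leaf(u)$, where $I$ is a lower set for $\preceq$, and let $v$ be maximal in $I$. The set $Y'=Y\setminus\Leaf(v)$ is closed, and $\Leaf(v)$ is isomorphic to a representation of $T$. So on $X\setminus Y'$ we have $\calF=a[\calO_{\Leaf(v)}]$ with $a\in S$, and $\calF|_v=a'd_v$ for a unit multiple $a'$ of $a$.

If $v=w$, then $a'=0$ by normalization. If $v\ne w$, the degree axiom and Lemma \ref{lem:cancel} confine $\deg_Aa'$ to the point $\ep(w\la-v\la)\notin\La$, so again $a'=0$. Thus $\calF$ is supported on $Y'$. Removing the leaves one by one, we get $\calF=0$.
\end{proof}

\section{The Hecke actions}\label{sec:hecke}

In this section we prove Theorem \ref{thm:intro1}.

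\subsection{The convolution operators}
Let $\al$ be a simple root, $s=s_\al$, and $P_\al\supset B$ the associated minimal parabolic subgroup. The conormal bundle of $Y_\al=G/B\times_{G/P_\al}G/B$, viewed as a component of the Steinberg variety, is
\[
Z_\al=Y_\al\times_{G/P_\al}T^*(G/P_\al)\subset X\times X.
\]
Each projection $\pi_1,\pi_2:Z_\al\to X$ is a $\mathbb{P}^1$-bundle over the smooth divisor $G/B\times_{G/P_\al}T^*(G/P_\al)$ of $X$. The two projections agree after composition with $\mu$, and also after composition with $X\to G/P_\al$. The operators of Theorem \ref{thm:intro1} are defined on $K_T(X)$ by
\begin{align*}
T_\al\calF&=-\calF-\pi_{1*}\big(\pi_2^*\calF\otimes\pi_2^*\calO(\al)\big),\\
T'_\al\calF&=-\calF-\pi_{2*}\big(\pi_1^*\calF\otimes\pi_2^*\calO(\al)\big).
\end{align*}
For a reduced word $w=s_{\al_1}\cdots s_{\al_l}$ we put $T_w=T_{\al_1}\cdots T_{\al_l}$ and $T'_w=T'_{\al_1}\cdots T'_{\al_l}$. Our arguments apply to every reduced word, so we do not need the braid relations for these operators.

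\begin{lemma}\label{lem:T}
For $v\in W$ and $z=e^{v\al}$, we have
\begin{align}
(T_\al\calF)|_v&=\frac{q-1}{1-z}\,\calF|_v+\frac{1-qz^{-1}}{1-z}\,\calF|_{vs},\label{eq:T}\\
(T'_\al\calF)|_v&=\frac{q-1}{1-z}\,\calF|_v+\frac{q-z}{1-z^{-1}}\,\calF|_{vs}.\label{eq:Tprime}
\end{align}
Both operators satisfy the equation $x^2=(q-1)x+q$.
\end{lemma}

\begin{proof}
The divisor has normal weight $q^{-1}z$ at $v$. The line $\pi_1^{-1}(v)$ has fixed points $(v,v)$ and $(v,vs)$, with tangent weights $z^{-1}$ and $z$. By \eqref{eq:lefschetz},
\[
(\pi_{1*}\calG)|_v=(1-qz^{-1})\left(\frac{\calG|_{(v,v)}}{1-z}+\frac{\calG|_{(v,vs)}}{1-z^{-1}}\right).
\]
The same holds for $\pi_2$, with $(vs,v)$ in place of $(v,vs)$. The bundle $\pi_2^*\calO(\al)$ has weight $z$ at $(v,v)$ and $(vs,v)$, and weight $z^{-1}$ at $(v,vs)$. This gives \eqref{eq:T} and \eqref{eq:Tprime}. By these formulas, each operator acts on the pair $(\calF|_v,\calF|_{vs})$ by a matrix of trace $q-1$ and determinant $-q$.
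\end{proof}

In particular, $T_\al^{-1}=q^{-1}(T_\al+1-q)$. Put
\[
U_\al=T'_\al\quad\text{if }\ep=+,\qquad\qquad U_\al=T_\al^{-1}\quad\text{if }\ep=-.
\]
For either sign, Lemma \ref{lem:T} gives
\begin{equation}\label{eq:U}
(U_\al\calF)|_v=\frac{t-1}{1-e^\ga}\,\calF|_v+\frac{t-e^\ga}{1-e^{-\ga}}\,\calF|_{vs},\qquad\ga=\ep v\al.
\end{equation}

\subsection{Reflecting the slope}
The following proposition is the heart of the proof.

\begin{prop}\label{prop:step}
Let $\al$ be a simple root and $s=s_\al$. Assume that $\ep w\al>0$ and $0\le(\la,\al^\vee)\le1$. If $\Gamma$ is an $s\la$-envelope of $w$, then $t^{-1/2}U_\al\Gamma$ is a $\la$-envelope of $ws$.
\end{prop}

\begin{proof}
(1). \textit{Support.} Since $\ep w\al>0$, the cell of $ws$ is dense in $B^\ep wP_\al/B$. Its closure therefore contains the cell of $w$ and is a union of fibers of $G/B\to G/P_\al$. Two points of $X$ related by $Z_\al$ have the same image under $\mu$ and the same image in $G/P_\al$. By \eqref{eq:slope}, both $\Gamma$ and its convolutions along $Z_\al$ are supported on $\Slope(ws)$. Hence so is $U_\al\Gamma$.

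(2). \textit{Normalization.} The support axiom for $\Gamma$ gives $\Gamma|_{ws}=0$. By \eqref{eq:U} at the point $ws$ and Lemma \ref{lem:d}.(2),
\[
t^{-1/2}(U_\al\Gamma)|_{ws}=t^{-1/2}\,\frac{t-e^{-\ep w\al}}{1-e^{\ep w\al}}\,d_w=d_{ws}.
\]

(3). \textit{Degree.} Fix $v\in W$, and put
\[
\ga=\ep v\al,\qquad c=(\la,\al^\vee),\qquad\Delta=\deg_Ad_v+\ep(ws\la-v\la).
\]
We must show that $\deg_A((U_\al\Gamma)|_v)\subseteq\Delta$. Apply the degree axiom for $\Gamma$ at $v$ and at $vs$. Using $s\la=\la-c\al$ in the first line and Lemma \ref{lem:d}.(1) in the second, we get
\begin{align*}
\deg_A(\Gamma|_v)&\subseteq\deg_Ad_v+\ep(ws\la-vs\la)=\Delta+c\ga,\\
\deg_A(\Gamma|_{vs})&\subseteq\deg_Ad_{vs}+\ep(ws\la-v\la)=\Delta-\ga.
\end{align*}
Clearing the denominator in \eqref{eq:U} gives an identity in $S$:
\[
(1-e^\ga)\,(U_\al\Gamma)|_v=(t-1)\,\Gamma|_v+(e^\ga-t)\,e^\ga\,\Gamma|_{vs}.
\]
Since $0\le c\le1$, both terms on the right have their Newton polytopes in
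\[
\Delta+[0,\ga]=\Delta+\deg_A(1-e^\ga).
\]
Lemma \ref{lem:cancel} cancels the segment and finishes the proof.
\end{proof}

\subsection{The action on the stable bases}

\begin{theorem}\label{thm:main}
The classes $\stab_\pm(w)$ exist and do not depend on the general weight $\la\in\nabla$. They are given by
\begin{align*}
\stab_+(w)&=q^{-\ell(w)/2}\,T'_{w^{-1}}(\stab_+(e)),\\
\stab_-(w)&=q^{\ell(w_0w)/2}\,(T_{w_0w})^{-1}(\stab_-(w_0)).
\end{align*}
Moreover, for a simple root $\al$,
\begin{equation}\label{eq:action}
T_\al(\stab_-(w))=
\begin{cases}
q^{1/2}\stab_-(ws_\al),&\text{if }ws_\al>w;\\
q^{1/2}\stab_-(ws_\al)+(q-1)\stab_-(w),&\text{if }ws_\al<w,
\end{cases}
\end{equation}
and the same formula holds for $T'_\al$ and $\stab_+$.
\end{theorem}

\begin{proof}
The set $\Slope(o)=\Leaf(o)$ is the cotangent fiber at $o$, and it contains no other fixed point. Let $\Gamma_0$ be the unit multiple of its structure sheaf with $\Gamma_0|_o=d_o$. Then $\Gamma_0$ is a $\la'$-envelope of $o$ for \emph{every} $\la'$.

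Let $\la\in\nabla$, and let $s_1\cdots s_l$ be a reduced word for $o^{-1}w$, where $s_j=s_{\al_j}$. For $0\le j\le l$ put
\[
w_j=os_1\cdots s_j,\qquad\la_j=s_{j+1}\cdots s_l\,\la.
\]
Thus $w_l=w$, $\la_l=\la$ and $\la_{j-1}=s_j\la_j$. As the word is reduced, the roots $s_1\cdots s_{j-1}\al_j$ and $s_l\cdots s_{j+1}\al_j$ are positive. Since $\ep o$ preserves $\Sigma^+$ and $\la\in\nabla$, it follows that
\[
\ep w_{j-1}\al_j>0,\qquad(\la_j,\al_j^\vee)=(\la,s_l\cdots s_{j+1}\al_j^\vee)\in(0,1).
\]
By Proposition \ref{prop:step} and induction, $\Gamma_j:=t^{-1/2}U_{\al_j}\Gamma_{j-1}$ is a $\la_j$-envelope of $w_j$. In particular $\Gamma_l$, whose definition does not involve $\la$, is a $\la$-envelope of $w$. By Lemma \ref{lem:unique},
\begin{equation}\label{eq:word}
\stab_\ep(w)=t^{-l/2}\,U_{\al_l}\cdots U_{\al_1}(\stab_\ep(o)).
\end{equation}
For $\ep=+$ and $\ep=-$, these are the first two formulas of the theorem.

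If $\ep w\al>0$, then appending $s_\al$ to our word keeps it reduced, so \eqref{eq:word} gives $U_\al\stab_\ep(w)=t^{1/2}\stab_\ep(ws_\al)$. For $\ep=+$ this is the first case of \eqref{eq:action} for $T'_\al$. For $\ep=-$ it is the first case for $T_\al$, with $w$ and $ws_\al$ exchanged. The second case follows from the first by the quadratic relation.
\end{proof}

\begin{remark}
Other alcoves need only a small change. For $m\in\mathbb{Z}$ and $L=\calO(\ep\al)$, add to $U_\al$ the operator of multiplication by $(t-1)(L^{-m}-1)/(1-L)$, which is a Laurent polynomial in $L$. This multiplies the first term of \eqref{eq:U} by $e^{-m\ga}$. Steps (1) and (2) in the proof of Proposition \ref{prop:step} are unaffected, and step (3) now works when $m\le(\la,\al^\vee)\le m+1$. Taking $m=\lfloor(\la_j,\al_j^\vee)\rfloor$ at the $j$-th stage produces a $\la$-envelope of $w$ for any $\la$. For $\ep=+$ this is, up to conventions, the length-increasing case of the right recursion in \cite{KW2}.
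\end{remark}

\section{Restriction to the fixed points}\label{sec:res}

In this section we deduce Theorem \ref{thm:intro2} from Theorem \ref{thm:main}.

\subsection{The coefficients}\label{sec:coeff}
The twisted group algebra $Q_W$ of \cite{KK} has a left $Q$-basis $\{\delta_u\}_{u\in W}$, with product $(a\delta_u)(b\delta_v)=a\,u(b)\,\delta_{uv}$. For a simple root $\al$, put
\[
\tau^+_\al=\frac{q-1}{1-e^\al}+\frac{q-e^\al}{1-e^{-\al}}\,\delta_{s_\al}.
\]
Let $\tau_w^+$ be the product of these elements along a reduced word of $w$, and define $a^+_{w,v}\in Q$ by $\tau^+_w=\sum_va^+_{w,v}\delta_v$.

Next, let $H$ be the Hecke algebra of $W$ over the field $Q$, so that $Q$ is central in $H$. It has a basis $\{\tau_w\}_{w\in W}$. For a simple reflection $s$ we have $\tau_s^2=(q-1)\tau_s+q$, and $\tau_w\tau_s=\tau_{ws}$ if $ws>w$. Given a reduced word $v=s_1\cdots s_l$ with $s_j=s_{\al_j}$, put $\be_j=s_1\cdots s_{j-1}\al_j$. The root polynomial of \cite[\S7.3]{SZZ} and its coefficients are
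\[
\calR_v=\left(\tau_{s_1}-\frac{q-1}{1-e^{\be_1}}\right)\cdots\left(\tau_{s_l}-\frac{q-1}{1-e^{\be_l}}\right)=\sum_wK^\tau_{w,v}\,\tau_w\ \in H.
\]

\subsection{The formulas}

\begin{theorem}\label{thm:res}
For all $v,w\in W$,
\begin{align}
\stab_+(w)|_v&=q^{-\ell(w)/2}\,v(a^+_{w^{-1},v^{-1}})\prod_{\be>0}(1-e^\be),\label{eq:resplus}\\
\stab_-(w)|_v&=q^{\ell(w)/2}K^\tau_{w,v}\prod_{\substack{\be>0\\ v^{-1}\be>0}}(1-qe^{-\be})\prod_{\substack{\be>0\\ v^{-1}\be<0}}(1-e^\be).\label{eq:resminus}
\end{align}
In particular, $K^\tau_{w,v}$ does not depend on the reduced word of $v$.
\end{theorem}

\begin{proof}
The algebra $Q_W$ acts on functions $f:W\to Q$ by $(a\delta_u\bullet f)(v)=v(a)f(vu)$. By \eqref{eq:Tprime}, $T'_\al$ acts on restrictions as $\tau_\al^+$. So Theorem \ref{thm:main} gives
\[
\stab_+(w)|_v=q^{-\ell(w)/2}\sum_uv(a^+_{w^{-1},u})\,\stab_+(e)|_{vu}.
\]
Only $u=v^{-1}$ contributes, and $\stab_+(e)|_e=\prod_{\be>0}(1-e^\be)$ by \eqref{eq:dexplicit}. This proves \eqref{eq:resplus}.

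For \eqref{eq:resminus}, put $h_w=q^{-\ell(w)/2}\tau_w$ and
\[
\Phi_v=\sum_{w\in W}\stab_-(w)|_v\;h_w\ \in H.
\]
Let $s=s_\al$ be simple, and let $w<ws$. By \eqref{eq:action}, the matrix of $T_\al$ on the pair $(\stab_-(w),\stab_-(ws))$ is
\[
\begin{pmatrix}0&q^{1/2}\\ q^{1/2}&q-1\end{pmatrix}.
\]
This matrix is symmetric, and it is also the matrix of right multiplication by $\tau_s$ on $(h_w,h_{ws})$. Together with \eqref{eq:T}, this yields
\[
\Phi_v\,\tau_s=\sum_w\big(T_\al\stab_-(w)\big)|_v\;h_w=\frac{q-1}{1-e^{v\al}}\,\Phi_v+\frac{1-qe^{-v\al}}{1-e^{v\al}}\,\Phi_{vs},
\]
that is,
\[
\Phi_{vs}=\frac{1-e^{v\al}}{1-qe^{-v\al}}\;\Phi_v\left(\tau_s-\frac{q-1}{1-e^{v\al}}\right).
\]
The support axiom and \eqref{eq:dexplicit} give $\Phi_e=\prod_{\be>0}(1-qe^{-\be})$. Iterating along a reduced word of $v$, we obtain
\[
\Phi_v=\prod_{\be>0}(1-qe^{-\be})\cdot\prod_{j=1}^l\frac{1-e^{\be_j}}{1-qe^{-\be_j}}\cdot\calR_v.
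\]
The roots $\be_j$ are exactly the positive roots $\be$ with $v^{-1}\be<0$. Comparing the coefficients of $\tau_w$ proves \eqref{eq:resminus}.
\end{proof}

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, arXiv:1902.10101.

\bibitem[B]{B} S. Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. \textbf{96} (1999), 205--224.

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[FRW]{FRW} L. M. Feh\'er, R. Rim\'anyi and A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, arXiv:1802.01503.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

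\bibitem[K]{K} J. Koncki, \emph{Comparison of motivic Chern classes and stable envelopes for cotangent bundles}, arXiv:2006.02403.

\bibitem[KW1]{KW1} J. Koncki and A. Weber, \emph{Twisted motivic Chern class and stable envelopes}, arXiv:2101.12515.

\bibitem[KW2]{KW2} J. Koncki and A. Weber, \emph{Hecke algebra action on twisted motivic Chern classes and K-theoretic stable envelopes}, arXiv:2301.12746.

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{$T$-equivariant K-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Flag varieties and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{40} (1997), 75--90.

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[NN]{NN} M. Nakasuji and H. Naruse, \emph{Yang--Baxter basis of Hecke algebra and Casselman's problem (extended abstract)}, arXiv:1512.04485.

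\bibitem[O]{O} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem[OS]{OS} A. Okounkov and A. Smirnov, \emph{Quantum difference equation for Nakajima varieties}, arXiv:1602.09007.

\bibitem[RTV]{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, \emph{Elliptic and K-theoretic stable envelopes and Newton polytopes}, arXiv:1705.09344.

\bibitem[RW]{RW} R. Rim\'anyi and A. Weber, \emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J. Topol. \textbf{13} (2020), 1139--1182.

\bibitem[Su]{Su} C. Su, \emph{Restriction formula for stable basis of the Springer resolution}, arXiv:1501.04214.

\bibitem[SXZ]{SXZ} C. Su, R. Xiong and C. Zhong, \emph{Motivic Chern classes of open projected Richardson varieties and of affine Schubert cells}, arXiv:2603.07269.

\bibitem[SZZ]{SZZ} C. Su, G. Zhao and C. Zhong, \emph{On the K-theory stable bases of the Springer resolution}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), no. 3. Numbering refers to arXiv:1708.08013.

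\bibitem[SZZ2]{SZZ2} C. Su, G. Zhao and C. Zhong, \emph{Wall-crossings and a categorification of K-theory stable bases of the Springer resolution}, arXiv:1904.03769.

\end{thebibliography}

\end{document}
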